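\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\rr{\mathbb{R}}
\newcommand\rrd{\mathbb{R}^d}
\newcommand\ssd{\mathbb{S}^{d-1}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\WW{\mathbb{W}}
\newcommand\En{\mathcal{E}}
\newcommand\J{\mathcal{J}}
\newcommand\I{\mathcal{I}}
\newcommand\X{\mathcal{X}}
\newcommand\U{\mathcal{U}}
\newcommand\V{\mathcal{V}}
\newcommand\G{\mathcal{G}}
\newcommand\Cc{\mathcal{C}}
\newcommand\om{\overline{m}}
\newcommand\oB{\overline{B}}
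\newcommand\oT{\overline{\Theta}}
\newcommand\ee{\mathbf{e}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\step[1]{\medskip\noindent\emph{#1.}\ }

\title[Large Deviations of Collision Histories]{Large Deviations of Collision Histories in Kac's Particle System: The Cost of Hidden Energy and Momentum for Kernels of Any Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a large deviation principle, with matching bounds, for the empirical measure of the backward collision trees of Kac's particle system, jointly with its flux. The collision rate may grow like any power $|v-v_\star|^\gamma$, and the initial data may be deterministic or sampled from any law with a Gaussian moment. Heydecker showed that the rate function predicted for this system is wrong, because energy can hide in $o(N)$ particles, and Basile, Benedetto, Bertini and Caglioti corrected it by a static term. We show that a static correction suffices exactly when $\gamma<2$. At $\gamma=2$ hidden energy pays an explicit price per unit time, and for $\gamma>2$ the price is infinite. For initial laws without Gaussian moments we prove a local principle, in which momentum can be hidden as well and the corresponding threshold is the hard sphere exponent $\gamma=1$.
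\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction \& Results}

We study Kac's model \cite{kac} of a spatially homogeneous gas, in dimension $d\ge2$ and on a time interval $[0,T]$. There are $N$ particles, with velocities $V^1_t,\dots,V^N_t\in\rrd$. Each ordered pair of distinct particles, with velocities $(v,v_\star)$, collides with parameter $\sigma\in\ssd$ at rate $N^{-1}B(v-v_\star,\sigma)d\sigma$, where $d\sigma$ is the uniform probability measure. The outgoing velocities are
\[
(v',v'_\star)=\mathsf T_\sigma(v,v_\star)=\big(v-((v-v_\star)\cdot\sigma)\sigma,\ v_\star+((v-v_\star)\cdot\sigma)\sigma\big).
\]
The map $\mathsf T_\sigma$ is an orthogonal involution of $\rr^{2d}$. The empirical measure $\mu^N_t=N^{-1}\sum_i\delta_{V^i_t}$ has constant momentum $u^N=\la v,\mu^N_t\ra$ and constant energy $\En_N=\la|v|^2,\mu^N_t\ra$.

A weak limit of $\mu^N_t$ need not conserve energy, since it does not see $o(N)$ very fast particles. Heydecker \cite{He} used this to disprove the rate function predicted for the system. Our aim is to find the exact cost of such behaviour, for kernels of every growth exponent and for an observable much finer than $\mu^N_t$. We write $\oB(z)=\int B(z,\sigma)d\sigma$ and assume the following throughout.

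\begin{hypothesis}\label{hyp}
The kernel $B\ge0$ satisfies, for some $\gamma\ge0$ and $C,p\ge1$:
\begin{enumerate}[label=\roman*).]
\item \emph{Growth:} $B(z,\sigma)\le C(1+|z|)^\gamma$. If $\gamma\ge2$, then also $\oB(z)/|z|^\gamma$ has a limit in $(0,\infty)$ as $|z|\to\infty$.
\item \emph{Continuity and positivity:} for all $r\ge2$ and $|z|,|\tilde z|\le r$,
\[
|B(z,\sigma)-B(\tilde z,\tilde\sigma)|\le r^p(|z-\tilde z|+|\sigma-\tilde\sigma|)^{1/p},\qquad B(z,\sigma)\ge r^{-p}\ \text{ if }\ |z\cdot\sigma|\ge1/r.
\]
\end{enumerate}
\end{hypothesis}

This allows the kernels $1$ and $1+|z|$ of \cite{He}, the hard sphere kernel $|z\cdot\sigma|$, and $|z|^\gamma$, $1+|z|^\gamma$, $|z\cdot\sigma|^\gamma$ for every $\gamma>0$. The relevant constants are
\[
\kappa_2=\lim_{|z|\to\infty}\frac{\oB(z)}{|z|^2},\qquad\text{and, when it exists in $[0,\infty]$,}\qquad\kappa_1=\lim_{|z|\to\infty}\frac{\oB(z)}{|z|}.
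\]
Thus $\kappa_2=0$ for $\gamma<2$, $0<\kappa_2<\infty$ for $\gamma=2$, and $\kappa_2=\infty$ for $\gamma>2$. We use the convention $0\cdot\infty=0$.

We follow the history of each particle as well as its velocity. Let $S_0=\rrd$. For $n\ge1$, let $S_n$ be the set of \emph{records of depth $n$},
\[
x=(v;\mathsf r_1,\dots,\mathsf r_k),\qquad k\ge0,\quad v\in\rrd,\quad\mathsf r_j\in[0,T]\times\rrd\times S_{n-1}\times\ssd.
\]
Here $v$ is the current velocity. Each entry $\mathsf r_j$ describes a past collision by its time, the particle's incoming velocity, the partner's incoming record, and $\sigma$. Let $\theta:S_n\to S_{n-1}$ delete the entries if $n=1$, and apply $\theta$ to each partner's record if $n\ge2$. A collision $(t,x,x_\star,\sigma)$ between records with velocities $v,v_\star$ replaces $x$ by
\[
x'=(v';\mathsf r_1,\dots,\mathsf r_k,(t,v,\theta x_\star,\sigma)),
\]
and replaces $x_\star$ by $x'_\star$, defined symmetrically. Let $\varrho_0(v,\tilde v)=1\wedge|v-\tilde v|$. Let $\varrho_n(x,\tilde x)$ be $1$ if the numbers of entries differ, and otherwise the largest distance between corresponding components, capped at $1$. Then $S_n$ is Polish, $\theta$ is $1$-Lipschitz and commutes with collisions, and for $n\ge1$
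\begin{equation}\label{eq:max}
\varrho_n(x',\tilde x')\le\max\big\{|v'-\tilde v'|,\ \varrho_n(x,\tilde x),\ \varrho_{n-1}(\theta x_\star,\theta\tilde x_\star),\ |t-\tilde t|,\ |\sigma-\tilde\sigma|\big\}.
\end{equation}
Collisions therefore also act continuously on the projective limit $S_\infty$. A record of depth $1$ contains the trajectory of the particle, and a record in $S_\infty$ is its whole backward collision tree, which may be infinite.

Fix $n\in\{0,1,\dots,\infty\}$ and let $E=[0,T]\times S_n\times S_n\times\ssd$. Particles start with no entries, and we identify such records with points of $\rrd$. Let $\pi^N_t$ be the empirical measure of the $N$ records at time $t$. The \emph{empirical flux} $w^N$ puts mass $1/N$ at the point $(t,x,x_\star,\sigma)\in E$ for each collision. The pair $(\pi^N_\bullet,w^N)$ lies in
\[
\X=D([0,T],\mathcal P(S_n))\times\mathcal M(E),
\]
where probability measures and finite measures carry the weak topology, and paths carry the Skorokhod topology. For $n=0$ this is the measure-flux pair of \cite{He}. All large deviation principles have speed $N$.

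\subsection{The Rate Function}
For $(\pi_\bullet,w)\in\X$, let $\mu_t$ be the velocity marginal of $\pi_t$, and set
\[
\Theta_t=\la|v|^2,\mu_t\ra,\qquad\oT=\sup_{t\le T}\Theta_t,\qquad u_t=\la v,\mu_t\ra\quad(\text{when }\oT<\infty),
\]
\[
\om_\pi(dt,dx,dx_\star,d\sigma)=B(v-v_\star,\sigma)\,dt\,\pi_t(dx)\pi_t(dx_\star)\,d\sigma.
\]
Write $\Delta f=f(x')+f(x'_\star)-f(x)-f(x_\star)$. We call $(\pi_\bullet,w)$ a \emph{measure-flux pair} if $\pi_0$ is carried by $\rrd$, if $w\ll\om_\pi$, and if for all $t$ and all bounded Borel $f$
\begin{equation}\label{CE}\tag{CE}
\la f,\pi_t\ra=\la f,\pi_0\ra+\int_E1_{s\le t}\,\Delta f\ w(ds,dx,dx_\star,d\sigma).
\end{equation}
Solutions of the Boltzmann equation are the case $n=0$, $w=\om_\mu$. For a measure-flux pair let
\[
\J(\pi_\bullet,w)=\int_E\tau(K)\,d\om_\pi,\qquad K=\frac{dw}{d\om_\pi},\quad\tau(k)=k\log k-k+1,
\]
and let $\J=\infty$ on the rest of $\X$. When the initial velocities are independent with law $\mu_0^\star$, the predicted rate function \cite{Le,He} is $\I=H(\mu_0|\mu^\star_0)+\J$, where $H$ is the relative entropy. For $\En\in[0,\infty)$ we define
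\begin{equation}\label{eq:JE}
\J_\En(\pi_\bullet,w)=\begin{cases}\displaystyle\J(\pi_\bullet,w)+2\kappa_2\int_0^T(\En-\Theta_t)\,dt&\text{if $\oT\le\En$ and $u_t$ is constant;}\\ \infty&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Main Results}
The first theorem says that $\J_\En$ is the exact dynamic cost, and that the initial data matter only through their empirical measure and their energy.

\begin{theorem}\label{thm:main}
Let $0\le n\le\infty$. Suppose that $(\mu^N_0,\En_N)$ satisfies a large deviation principle in $\mathcal P(\rrd)\times[0,\infty)$ with a good rate function $I_0$. Then $(\pi^N_\bullet,w^N,\En_N)$ satisfies a large deviation principle in $\X\times[0,\infty)$ with the good rate function
\[
I_0(\mu_0,\En)+\J_\En(\pi_\bullet,w).
\]
\end{theorem}

In particular the theorem covers every deterministic sequence of initial data for which $\mu^N_0$ and $\En_N$ converge. For independent initial data we obtain the following.

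\begin{theorem}\label{thm:iid}
Let $0\le n\le\infty$, let the initial velocities be independent with any law $\mu^\star_0$, and set $z_\star=\sup\{z\ge0:\la e^{z|v|^2},\mu^\star_0\ra<\infty\}\in[0,\infty]$.
\begin{enumerate}[label=\roman*).]
\item If $z_\star>0$, then $(\pi^N_\bullet,w^N)$ satisfies a large deviation principle in $\X$. The rate function is good, is infinite unless $\oT<\infty$ and $u_t$ is constant, and in that case equals
\begin{equation}\label{eq:rate}
\I(\pi_\bullet,w)+z_\star(\oT-\Theta_0)+2\kappa_2\int_0^T(\oT-\Theta_t)\,dt.
\end{equation}
\item Let $z_\star=0$ and suppose that $\kappa_1$ exists. If $0<\kappa_1<\infty$, suppose also that $\la e^{z|v|},\mu^\star_0\ra<\infty$ for all $z$. Then for every $(\pi_\bullet,w)\in\X$ with $\oT<\infty$,
\begin{equation}\label{eq:heavy}
\begin{split}
&-\inf_{\U}\limsup_N\frac1N\log\PP\big((\pi^N_\bullet,w^N)\in\U\big)\\
&\qquad\qquad=\I(\pi_\bullet,w)+2\kappa_1\int_0^T|u_t-u_0|\,dt+2\kappa_2\int_0^T(\oT-\Theta_t)\,dt,
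\end{split}
\end{equation}
where $\U$ runs over the neighbourhoods of $(\pi_\bullet,w)$. The same holds with $\liminf$.
\end{enumerate}
\end{theorem}

For the kernel $1+|z|$, the main theorem of \cite{He} constructs sets of energy-increasing solutions of the Boltzmann equation on which $\I=0$, and places their true cost in $(0,z_\star\oT]$. Formula \eqref{eq:rate} gives $z_\star(\oT-\Theta_0)$ for each such solution, in agreement with the hard sphere result of \cite{BBBC}. Part ii) shows that the Gaussian moment assumed in \cite{He} is essential: if $z_\star=0$ and $\kappa_1=0$, as for Maxwell molecules with heavy-tailed data, then $\I$ is the true local rate at every path of bounded energy. For $\gamma\ge2$, on the other hand, there is a counterexample of a new kind, whose cost depends on the time at which the energy appears.

\begin{corollary}\label{cor:LW}
Let $n=0$ and $\gamma\ge2$, and let $\mu_0^\star$ have finite energy and $z_\star<\infty$. For every $t_0\in(0,T)$ and $D>0$ there is a solution of the Boltzmann equation from $\mu^\star_0$, with constant momentum and $\oT=\Theta_0+D$, whose rate in Theorem \ref{thm:iid} is $D(z_\star+2\kappa_2t_0)$.
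\end{corollary}

The conditions on the momentum are not consequences of $\I<\infty$.

\begin{proposition}\label{prop:mom}
Let $n=0$ and $B=1$ or $B=1+|z|$. There is a measure-flux pair with $\J<\infty$, with a bounded initial density and constant finite energy, whose momentum is not constant.
\end{proposition}

For Gaussian $\mu_0^\star$ this path has $\I<\infty$ but is superexponentially rare. For $B=1+|z|$ and $\mu^\star_0\propto e^{-|v|^{3/2}}dv$, its rate is finite and strictly larger than $\I$. Finally, depth $1$ yields the large deviations of the trajectories.

\begin{corollary}\label{cor:traj}
In the setting of Theorem \ref{thm:main}, $N^{-1}\sum_i\delta_{V^i_\bullet}$ satisfies a large deviation principle in $\mathcal P(D([0,T],\rrd))$. Its good rate function at $P$ is the infimum of $I_0(\mu_0,\En)+\J_\En(\pi_\bullet,w)$ over all $\En$ and all pairs of depth $1$ for which the trajectory has law $P$ under $\pi_T$.
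\end{corollary}

Section \ref{sec:UB} contains the exponential tightness and the upper bound. Section \ref{sec:steer} shows how to force the system through prescribed collisions, and Section \ref{sec:LB} uses this to prove the lower bound. The theorems are assembled in Section \ref{sec:thms}, and the remaining statements are proved in Section \ref{sec:cors}.

\subsection{Literature Review \& Discussion}

\step{Kinetic Large Deviations}
The upper bound for Kac's system is due to L\'eonard \cite{Le}. Heydecker \cite{He} proved, alongside his counterexample, a lower bound restricted to fluxes with a finite second moment. Restricted lower bounds for related models are in \cite{Re,BBBO,Sun}. The closest result to ours is that of Basile, Benedetto, Bertini and Caglioti \cite{BBBC}, for hard spheres at depth $0$. They introduced the constraints in \eqref{eq:JE} and the static term in \eqref{eq:rate}, by conditioning on the initial energy and momentum, and we follow their idea of treating the energy as a separate variable. For regular initial laws they proved the upper bound, and the lower bound for fluxes with a finite second moment and for solutions of Lu--Wennberg type \cite{LW}. Their rate function is studied further in \cite{BBBH,BBO}. Theorem \ref{thm:main} removes the restriction on the flux, including for their microcanonical data. It also goes beyond this setting in depth and in growth: the works \cite{He,BBBC} concern velocities only and kernels of at most linear growth, and the terms in $\kappa_1$ and $\kappa_2$ appear to be new.

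\step{Collision Trees}
Trees of collisions are classical in the study of propagation of chaos \cite{McK,GM}; see \cite{Ja} for a law of large numbers for the histories of a coagulation process. Large deviations for the local structure of sparse random graphs are proved in \cite{BC}, and with independent marks in \cite{RY}. We borrow the device of counting matchings by type from that theory. Its results do not apply here, because the velocities are determined by the graph and in turn determine its law.

\step{Remarks on the Method}
We do not approximate a path by regular ones, and we use no uniqueness theorem. Instead we build a set of particle trajectories directly. Collisions with speeds or tilting above a level $R$ have total flux $o(1/\log R)$, by an estimate in the spirit of Povzner \cite{Po}. We leave them out and repair the resulting errors, at a cost $O(\log R)$ per particle. Missing energy is kept in frozen fast particles, an idea taken from \cite{LW,He}. The cost of keeping them frozen produces the terms in $\kappa_1$ and $\kappa_2$.

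\step{Remarks on the Hypotheses}
When $z_\star=0$ the energy is not exponentially tight, and we claim only the local statement \eqref{eq:heavy}. In that case we leave open the paths of unbounded energy, and kernels with $0<\kappa_1<\infty$ when some exponential moment of $\mu_0^\star$ is infinite.

\section{Exponential Tightness \& Upper Bound}\label{sec:UB}

Write $\|\cdot\|$ for the total variation norm, and
\[
\Lambda(\mu)=\iint\oB(v-v_\star)\mu(dv)\mu(dv_\star),\qquad\text{so that}\qquad\om_\pi(E)=\int_0^T\Lambda(\mu_t)dt.
\]
The compensator $m^N$ of $w^N$ is $\om_{\pi^N}$ with a diagonal part of mass $T\oB(0)/N$ removed. If $g$ is bounded on sets of bounded velocities, the exponential martingale gives, from any initial configuration,
\begin{equation}\label{eq:mart}
\EE\,e^{N\Xi^N(g)}\le1,\qquad\Xi^N(g)=\la g,w^N\ra-\la e^g-1,m^N\ra.
\end{equation}

\subsection{A Logarithmic Moment of the Flux}
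Let $[v]=(1+|v|^2)^{1/2}$ and $\phi=\log[v]$, and let $\ell_+,\ell_-$ be the larger and the smaller of $[v],[v_\star]$. In this subsection, constants may depend on an upper bound $\En$ for the energy. If $\gamma\ge2$, then $\oB(z)\ge c|z|^\gamma-C$, and Jensen's inequality in $v_\star$ gives
\begin{equation}\label{eq:coer}
\Lambda(\mu)\ge c\la[v]^\gamma,\mu\ra-C.
\end{equation}

\begin{lemma}\label{lem:pov}
Let $g=a\log(2\ell_+)-a'\Delta\phi$, where $(a,a')=(2-\gamma,0)$ if $\gamma<2$ and $(a,a')=(\frac14,\frac12)$ if $\gamma\ge2$. For every probability measure $\mu$ with energy at most $\En$ and $\Lambda(\mu)<\infty$,
\[
\iiint(e^g-1)B\,d\sigma\,\mu(dv)\mu(dv_\star)\le C.
\]
\end{lemma}

\begin{proof}
For $\gamma<2$ we have $e^gB\le C\ell_+^2$. Let $\gamma\ge2$. The vector $v'$ is the orthogonal sum of $v-(v\cdot\sigma)\sigma$ and $(v_\star\cdot\sigma)\sigma$. Hence $|v'|\ge|v_\star\cdot\sigma|$, and $|v'|\ge|v|\,|\xi\cdot\sigma|$ for any unit vector $\xi\perp v$. So there is a unit vector $\xi$, not depending on $\sigma$, with $[v']\ge\ell_+|\xi\cdot\sigma|$, and therefore $\int[v']^{-1/2}d\sigma\le C\ell_+^{-1/2}$. The same holds for $v'_\star$. The larger of $[v'],[v'_\star]$ is at least $\ell_+/\sqrt2$, so
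\[
\int e^gd\sigma=(2\ell_+)^{1/4}(\ell_+\ell_-)^{1/2}\int([v'][v'_\star])^{-1/2}d\sigma\le C\ell_+^{-1/4}\ell_-^{1/2}.
\]
The integral in the statement is thus at most $C\la[v]^{\gamma-1/4},\mu\ra\la[v]^{1/2},\mu\ra-\Lambda(\mu)$, which is bounded above by \eqref{eq:coer}.
\end{proof}

\begin{lemma}\label{lem:log}
\begin{enumerate}[label=\roman*).]
\item From any configuration with $\En_N\le\En$, we have $\EE\exp(aN\la\log(2\ell_+),w^N\ra)\le e^{CN}$.
\item Suppose $\J(\pi_\bullet,w)<\infty$ and $\oT<\infty$, and let $\Psi=\max(K,1/B,2\ell_+)$. Then $\om_\pi(E)<\infty$ and $\log\Psi\in L^1(w)$. In particular $w(\Psi>R)=o(1/\log R)$ as $R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\la\Delta\phi,w^N\ra=\la\phi,\mu^N_T-\mu^N_0\ra\le C$. With $g$ as in Lemma \ref{lem:pov}, it follows that $a\la\log(2\ell_+),w^N\ra\le\Xi^N(g)+C$, and \eqref{eq:mart} proves i).

For ii) we use the inequality $Kf\le\tau(K)+e^f-1$. Taking $f=-1$ shows that $\om_\pi(E)<\infty$. It follows that $f_+\in L^1(w)$ whenever $e^f\in L^1(\om_\pi)$. This applies to $f=\log K$, to $f=\log(1/B)$, and by Lemma \ref{lem:pov} to $f=g$, which completes the proof if $\gamma<2$. If $\gamma\ge2$, it also applies to $f=\log(2\ell_-)$, by \eqref{eq:coer}. For every $r>0$ we have $\Delta(\phi\wedge r)\ge-\log(2\ell_-)$, while $\la\Delta(\phi\wedge r),w\ra\le\la\phi,\mu_T\ra$ by \eqref{CE}. Fatou's lemma gives $\Delta\phi\in L^1(w)$, and hence $\log(2\ell_+)=4g+2\Delta\phi\in L^1(w)$.
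\end{proof}

\subsection{Exponential Tightness}

\begin{lemma}\label{lem:small}
For all $r,M,\eta>0$ there is $\epsilon>0$ such that, for large $N$ and any initial data, the following holds with probability at least $1-e^{-MN}$. Every set of at most $\epsilon N$ particles, and every time interval of length $\epsilon$, accounts for at most $\eta N$ of the collisions with both incoming speeds at most $r$.
\end{lemma}

\begin{proof}
For a given set, or a given interval of length $2\epsilon$, the number of such collisions is dominated by a Poisson variable of mean $C_r\epsilon N$. It exceeds $\eta N$ with probability at most $\exp(N(C_r\epsilon e^\lambda-\lambda\eta))$. Take $\lambda=(M+3)/\eta$ and $\epsilon=e^{-\lambda}/C_r$, and sum over at most $2^N$ sets and $T/\epsilon+1$ intervals.
\end{proof}

\begin{proposition}\label{prop:ET}
If $\En_N$ is exponentially tight, then so is $(\pi^N_\bullet,w^N)$.
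\end{proposition}

\begin{proof}
Call an event $M$-rare if its probability is at most $e^{-MN}$ for large $N$. Since $M$ is arbitrary, finite unions of such events are harmless. By Lemma \ref{lem:log}i), for each $M$ there is $A$ such that $w^N(E)+\la\log(2\ell_+),w^N\ra\le A$ outside an $M$-rare event. In particular, the restriction on speeds in Lemma \ref{lem:small} can be dropped here.

We claim that for all finite $n$ and all $M,\eta>0$ there is a compact $\Cc\subset S_n$ such that, outside an $M$-rare event, all but $\eta N$ collisions have both incoming records in $\Cc$. For $n=0$ this follows from the bound above. For $n\ge1$, take $\epsilon$ from Lemma \ref{lem:small}, and take $\Cc'\subset S_{n-1}$ from the claim with $\epsilon/4$ in place of $\eta$. At most $\epsilon N/2$ particles take part in a collision with an incoming record of depth $n-1$ outside $\Cc'$. At most $\epsilon N/2$ particles collide more than $4A/\epsilon$ times. These exceptional particles account for at most $\eta N$ collisions. Every other particle enters each collision with a record that has at most $4A/\epsilon$ entries, all of whose components lie in fixed compact sets. This proves the claim.

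By enlarging $\Cc$ we can make the bound $e^{-MN}$ hold for every $N$. Countable intersections then extend the claim to $n=\infty$ and, by Prokhorov's theorem, show that $w^N$ is exponentially tight. Each $\pi^N_t$ is dominated by $\mu^N_0$ plus the two outgoing marginals of $w^N$, so the path stays in a compact set outside an $M$-rare event. Moreover $\|\pi^N_t-\pi^N_s\|$ is at most four times the flux in $(s,t]$, so Lemma \ref{lem:small} controls the modulus of continuity outside an $M$-rare event. These two properties imply exponential tightness in the Skorokhod space \cite[Theorem 4.1]{FK}.
\end{proof}

\subsection{Upper Bound}

\begin{lemma}\label{lem:cont}
Let $(\pi^k_\bullet,w^k)$ solve \eqref{CE}, with $\pi^k_0\to\pi_0$ and $w^k\to w$. If $w$ charges no single time, then $\pi^k_\bullet$ converges uniformly to the continuous path defined from $(\pi_0,w)$ by \eqref{CE}.
\end{lemma}

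\begin{proof}
If $f\in C_b(S_n)$ and $t_k\to t$, then $\Delta f\in C_b(E)$ and $\la1_{s\le t_k}\Delta f,w^k\ra\to\la1_{s\le t}\Delta f,w\ra$.
\end{proof}

Hidden energy raises the total collision rate, in the following sense.

\begin{lemma}\label{lem:excess}
Let $\mu^k\to\mu$ weakly, where $\mu$ has finite energy. Suppose that the momenta converge to that of $\mu$, and that the energies converge to $\En\in[0,\infty]$. Then
\[
\liminf_k\Lambda(\mu^k)\ge\Lambda(\mu)+2\kappa_2(\En-\la|v|^2,\mu\ra).
\]
If $\kappa_2$ and $\En$ are finite, then $\Lambda(\mu^k)$ converges to the right-hand side.
\end{lemma}

\begin{proof}
We have $\iint|v-v_\star|^2d\mu^kd\mu^k\to\iint|v-v_\star|^2d\mu\,d\mu+2(\En-\la|v|^2,\mu\ra)$. For $A=0$ or $0<A<\kappa_2$, the function $\oB(z)-A|z|^2$ is continuous and bounded below, so its integral is lower semicontinuous. This gives the inequality. If $\kappa_2,\En<\infty$, then $\oB(z)-\kappa_2|z|^2=o(|z|^2)$ is uniformly integrable, which gives the convergence.
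\end{proof}

By a \emph{sequence of sample paths} we mean deterministic realisations of $(\pi^N_\bullet,w^N)$, for $N\to\infty$ along a subsequence.

\begin{lemma}\label{lem:UB}
Let $(\pi_\bullet,w)\in\X$, $F\in[0,\infty]$ and $a<\J(\pi_\bullet,w)+F$. There is $g\in C_b(E)$ such that $\liminf\Xi^N(g)>a$ along every sequence of sample paths which converges to $(\pi_\bullet,w)$ and satisfies
\begin{equation}\label{eq:excess}
\liminf\int_0^T\Lambda(\mu^N_t)\,dt\ge\om_\pi(E)+F.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that such a sequence exists. If $\om_\pi(E)+F=\infty$, take $g=-1$. Otherwise, note that $\pi_0$ is carried by $\rrd$, and that if $w\ll\om_\pi$ then \eqref{CE} holds by Lemma \ref{lem:cont}. The duality formula for the entropy of finite measures therefore gives
\[
\J(\pi_\bullet,w)=\sup_{f\in C_b(E)}\big\{\la f,w\ra-\la e^f-1,\om_\pi\ra\big\}.
\]
Let $g=\chi f-(1-\chi)\lambda$, where $\lambda>0$ and $0\le\chi\le1$ is a continuous, compactly supported function of $(v,v_\star)$. Then $(e^g-e^{-\lambda})B\in C_b(E)$, and $\pi^N_t\to\pi_t$ for almost every $t$. Hence $\la e^g-e^{-\lambda},m^N\ra\to\la e^g-e^{-\lambda},\om_\pi\ra$. Together with \eqref{eq:excess}, this gives
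\[
\liminf\Xi^N(g)\ge\la g,w\ra-\la e^g-1,\om_\pi\ra+(1-e^{-\lambda})F.
\]
Now let $\chi\uparrow1$, then let $\lambda\to\infty$, and optimise over $f$.
\end{proof}

\section{Steering the Kac Process}\label{sec:steer}

A \emph{collision sequence} in a time interval is a finite list $(t_l,i_l,j_l,\sigma_l)_{l\le m}$ with increasing times. Given the starting configuration, we define the \emph{weight} of a set $\G$ of collision sequences by
\[
\WW(\G)=\sum_{m\ge0}\ \sum_{(i_l,j_l)}\int1_\G\prod_{l=1}^m\frac1NB(V^{i_l}_{t_l-}-V^{j_l}_{t_l-},\sigma_l)\,dt_l\,d\sigma_l.
\]
The empty sequence has weight $1$. The total jump rate is at most $N\Lambda(\mu^N_t)$, so
\begin{equation}\label{eq:weight}
\PP(\G)\ge\WW(\G)\exp\Big(-N\sup_\G\int\Lambda(\mu^N_t)\,dt\Big).
\end{equation}
Lower bounds on weights in consecutive intervals multiply, provided each holds for all the states that the previous interval can produce. The sets we concatenate are always specified by Borel conditions on the starting state and the sequence, and finite choices are made by fixed Borel rules. In this section, constants depend only on $d$ and $B$, and in Lemma \ref{lem:cool} on $a$.

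Forcing a given pair to collide costs about $\log N$. The next lemma removes this divergence by letting similar particles exchange partners.

\begin{lemma}[One Round]\label{lem:round}
Let $r\ge2$ and let $I$ be an interval of length at least $1/r$. Suppose that $m$ collisions $(i_l,j_l,\sigma_l)$ are planned on disjoint pairs of particles with speeds at most $r$. Consider the sequences in $I$ in which only these $2m$ particles collide, each at most once, and each ends within $1/r$ of its planned velocity. This set has weight at least $\exp(-Cm\log r-N/r)$.
\end{lemma}

\begin{proof}
Write $z=v-v_\star$. Omit the planned collisions with $|z\cdot\sigma|\le1/r$, since these change velocities by at most $1/r$. Partition $\{|v|,|v_\star|\le r\}\times\ssd$ into $J\le r^C$ classes of diameter at most $\epsilon=1/(10r^2)$, and let class $c$ contain $m_c$ of the remaining planned collisions. In each class, match the first members with the second members in any of the $m_c!$ ways. Let each new pair collide at any time in $I$, with $\sigma$ within $\epsilon$ of the value planned for its first member.

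Compared with the plan of either participant, $z$ has changed by at most $\epsilon$ and $\sigma$ by at most $2\epsilon$. So $z\cdot\sigma$ has changed by at most $5r\epsilon=1/(2r)$, and $(z\cdot\sigma)\sigma$ by at most $9r\epsilon\le1/r$. The outcome is therefore as required, and $B\ge(2r)^{-p}$. The weight is at least
\[
\prod_cm_c!\,(r^{-C}/N)^{m_c}\ge r^{-C'm}\prod_c(m_c/N)^{m_c}.
\]
Finally, $m_c\log(m_c/y)\ge-y$ for $y=N/(rJ)$, so $\sum_cm_c\log(m_c/N)\ge-N/r-m\log(rJ)$.
\end{proof}

A \emph{programme} for a group of particles is a finite list of collisions $(i,j,\sigma)$ within the group, to be performed in order.

\begin{lemma}[Programmes]\label{lem:prog}
Let $r\ge2$ and $|I|\ge1/r$. Suppose that disjoint groups have programmes of length at most $r$ each and $m$ in total, along which their speeds stay at most $\rho\le r$. Consider the sequences in $I$ of at most $m$ collisions, all among these particles, in which their speeds stay at most $\rho+1$ and each ends within $1/r$ of its programmed velocity. This set has weight at least $\exp(-Cm\log r-N/r)$.
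\end{lemma}

\begin{proof}
Divide $I$ into $\lfloor r\rfloor$ equal parts. In the $l$th part, apply Lemma \ref{lem:round} with $r^3$ in place of $r$ to the $l$th collisions of all the programmes, starting from the actual velocities. Since $\mathsf T_\sigma$ is an isometry, the Euclidean distance between the actual and the programmed configuration of a group grows by at most $\sqrt2r^{-3}$ in each part. It therefore stays below $1/r$.
\end{proof}

One collision can take a pair to any other pair with the same momentum and energy, because it reflects the relative velocity in an arbitrary hyperplane. We need the analogue for three particles.

\begin{lemma}[Three Particles]\label{lem:three}
Any two configurations of three particles with the same momentum and energy are joined by at most seven collisions.
\end{lemma}

\begin{proof}
Work in the frame where $v_1+v_2+v_3=0$. Some pair, say the first, has $v_1\cdot v_2\le0$, that is $|v_1-v_2|\ge|v_3|$. The possible values of $v_1'$ fill the sphere of centre $-v_3/2$ and radius $|v_1-v_2|/2$. As $d\ge2$, one of them is orthogonal to $v_3$. A second collision then takes $(v'_1,v_3)$ to $(v_1'+v_3,0)$. With one more collision, exchanging two velocities, the particle at rest can be any prescribed one. So both configurations reach the form $(y,-y,0)$ within three collisions, with the same $|y|$. One collision joins two such forms, and collisions are involutions.
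\end{proof}

\begin{lemma}[Cooling]\label{lem:cool}
Fix $a\ge\gamma+1$, let $R$ be large, and start from any configuration with $\En_N\le R$. Consider the sequences in $[0,4R^{-a}]$ which have at most $CN/R$ collisions, satisfy $\int\Lambda(\mu^N_t)dt\le C/R$, and end with all speeds at most $R$. This set has weight at least $\exp(-CNR^{-1}\log R)$.
\end{lemma}

\begin{proof}
Let $\rho_j=(5/4)^jR$, and let $j$ decrease to $1$, starting from a value for which all speeds are at most $\rho_j$. In round $j$, at most $NR/\rho_{j-1}^2\le N/2$ particles are faster than $\rho_{j-1}$, and at least $N/2$ have $|v|^2\le2R$. Pair each fast particle with a slow one. Plan the collision whose outgoing relative velocity is orthogonal to $v+v_\star$. Both outgoing speeds are then at most $(\rho_j^2/2+R)^{1/2}\le\rho_{j-1}-1$. Apply Lemma \ref{lem:round} with $r=\rho_j^a$ on an interval of length $\rho_j^{-a}$, during which $\Lambda\le C\rho_j^\gamma$. After the last round, let nothing happen. The assertions follow by summing over $j$.
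\end{proof}

We also use Steinitz's lemma, in the form of \cite{GS}: \emph{finitely many vectors of norm at most $1$ in $\rr^k$ with sum zero can be ordered so that all partial sums have norm at most $k$.}

\section{Lower Bound}\label{sec:LB}

Throughout this section, $(\pi_\bullet,w)$ is a measure-flux pair with $\J(\pi_\bullet,w)<\infty$, $\oT<\infty$ and $u_0=0$. We write $\mathrm{Var}$ for the total variation over $t\in[0,T]$, taken in the norm $\|\cdot\|$ for measures. The following definition describes where the hidden energy and momentum are kept.

\begin{definition}
A \emph{completion} of $\mu_\bullet$ consists, for each large integer $R$, of probability measures $\nu_t=\alpha_t1_{|v|\le R}\,\mu_t+s_t$, $t\in[0,T]$, with the following properties.
\begin{enumerate}[label=\alph*).]
\item $0\le\alpha_t\le1$, and the measures $s_t\ge0$ are carried by one finite subset of $\{|v|\le R\}$.
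\item Each $\nu_t$ has momentum $0$ and the same energy $\En^R$. Either $\En^R=0$ for all $R$, or $c\le\En^R\le R/2$ for some $c>0$ not depending on $R$.
\item $\sup_t\|s_t\|+\mathrm{Var}(\alpha)+\mathrm{Var}(s)=o(1/\log R)$.
\end{enumerate}
Its \emph{excess} is $\limsup_{R\to\infty}\int_0^T\Lambda(\nu_t)dt-\om_\pi(E)$.
\end{definition}

\begin{proposition}\label{prop:LB}
Suppose that a completion has excess $F<\infty$. Let $\U$ be a neighbourhood of $(\pi_\bullet,w)$ and let $A>\J(\pi_\bullet,w)+F$. For all large $R$, and all deterministic initial data with $\mu^N_0\to\mu_0$ and $\En_N\to\En^R$,
\[
\liminf_N\frac1N\log\PP\big((\pi^N_\bullet,w^N)\in\U\big)\ge-A.
\]
\end{proposition}

\begin{lemma}\label{lem:compl}
\begin{enumerate}[label=\roman*).]
\item If $\J_\En(\pi_\bullet,w)<\infty$, there is a completion with $\En^R=\En$ and excess at most $2\kappa_2\int_0^T(\En-\Theta_t)dt$.
\item If $\kappa_1<\infty$ and $\epsilon>0$, there is a completion with $\En^R\to\infty$ and excess at most $2(\kappa_1+\epsilon)(1+\epsilon)\int_0^T|u_t|dt$.
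\end{enumerate}
\end{lemma}

\subsection{Construction of Completions}

\begin{proof}[Proof of Lemma \ref{lem:compl}]
Let $\zeta(v)=(v/R,|v|^2/R^2)\in\rr^{d+1}$. On $\{\Psi\le R\}$ all four speeds of a collision are at most $R$, so $\Delta(1_{|v|\le R})$ and $\Delta(\zeta1_{|v|\le R})$ vanish there. By \eqref{CE} and Lemma \ref{lem:log},
\begin{equation}\label{eq:var}
\mathrm{Var}\la1_{|v|\le R},\mu_\bullet\ra+\mathrm{Var}\la\zeta1_{|v|\le R},\mu_\bullet\ra\le Cw(\Psi>R)=o(1/\log R).
\end{equation}

\step{Step 1: A General Recipe}
Suppose we are given $\En^R$ as in b), and measures $c_t\ge0$ on one finite subset of $\{|v|\le R\}$ with $\sup_t\|c_t\|+\mathrm{Var}(c)=o(1/\log R)$. Let $1_{|v|\le R}\mu_t+c_t$ have momentum $-P_t$ and energy $\En^R-Q_t$, and suppose that $Q_t\ge R|P_t|$. With $\ee_j$ the coordinate vectors,
\[
\tilde s_t=c_t+\sum_{j=1}^d\sum_\pm\frac d2\Big(\frac{Q_t}{R^2}\pm\frac{P_t\cdot\ee_j}R\Big)\delta_{\pm R\ee_j/d}
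\]
is a positive measure. The double sum has mass $d^2Q_t/R^2$, momentum $P_t$ and energy $Q_t$. Set
\[
\alpha_t=1-2\|\tilde s_t\|,\qquad s_t=\alpha_t\tilde s_t+\|\tilde s_t\|\frac{\En^R}{R^2}(\delta_{R\ee_1}+\delta_{-R\ee_1})+k_t\delta_0,
\]
where $k_t$ makes $\nu_t$ a probability measure. Then $k_t\ge0$, and a) and b) hold. Property c) follows from \eqref{eq:var} and the bound $\|s_t\|\le2\|\tilde s_t\|+\oT/R^2$.

\step{Step 2: Proof of i)}
Take $c_t=0$ and $\En^R=\En$. Since $u_t=0$, we have $P_t=\la v1_{|v|>R},\mu_t\ra$, and so $Q_t\ge\la|v|^21_{|v|>R},\mu_t\ra\ge R|P_t|$. Also $\nu_t\to\mu_t$ as $R\to\infty$. If $\kappa_2<\infty$, the excess is given by Lemma \ref{lem:excess} and bounded convergence. If $\kappa_2=\infty$, then $\Theta_t=\En$ for almost every $t$. For such $t$ and large $R$,
\[
\la|v|^\gamma,s_t\ra\le2R^{\gamma-2}Q_t\le2\la|v|^\gamma1_{|v|>R},\mu_t\ra.
\]
Moreover $\Lambda(\nu_t)\le\Lambda(\mu_t)+C\la|v|^\gamma,s_t\ra+C\|s_t\|\la[v]^\gamma,\mu_t\ra$. By \eqref{eq:coer}, $\int_0^T\la[v]^\gamma,\mu_t\ra dt<\infty$, so the excess is at most $0$.

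\step{Step 3: Proof of ii)}
Fix a simplicial polytope with vertices $\xi_j\in\ssd$ which contains the ball of radius $1/(1+\epsilon)$. Using the cones over its facets, write each $y\in\rrd$ as $\sum_jf_j(y)\xi_j$, where the $f_j\ge0$ are Lipschitz and $\sum_jf_j(y)\le(1+\epsilon)|y|$. Let
\[
y_t=-\la v1_{|v|\le\sqrt R},\mu_t\ra=-u_t+O(R^{-1/2}),\qquad c_t=R^{-1/2}\sum_jf_j(y_t)\,\delta_{\sqrt R\xi_j}.
\]
By \eqref{eq:var} with $\sqrt R$ in place of $R$, $\mathrm{Var}(c)=o(1/\log R)$. The mass of $c_t$ is $O(R^{-1/2})$, its energy is $O(\sqrt R)$, and $|P_t|\le\oT R^{-1/2}$. So Step 1 applies with $\En^R$ a large constant multiple of $\sqrt R$, and gives $\la|v|,s_t\ra\le(1+\epsilon)|u_t|+O(R^{-1/2})$. Since $\oB(z)\le(\kappa_1+\epsilon)|z|+C_\epsilon$,
\[
\Lambda(\nu_t)\le\Lambda(\mu_t)+2(\kappa_1+\epsilon)\la|v|,s_t\ra+C_\epsilon\|s_t\|\la1+|v|,\nu_t\ra,
\]
and the last term tends to $0$ uniformly in $t$.
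\end{proof}

\subsection{Construction of the Particle Trajectories}

\begin{proof}[Proof of Proposition \ref{prop:LB}]
We assume $\En^R>0$ until Step 9.

\step{Step 1: Reductions and Scales}
By Lemma \ref{lem:cont}, it suffices to bound $\PP(w^N\in\V)$ from below, for a neighbourhood $\V$ of $w$. We may assume $n<\infty$. Indeed, for $n=\infty$ the set $\V$ contains the preimage of a neighbourhood of the image of $w$ at some finite depth. The image of $(\pi_\bullet,w)$ at that depth is a measure-flux pair with the same $\mu_\bullet$, and by Jensen's inequality its cost $\J$ is no larger.

Let $q=\lceil\gamma\rceil+2$, and define
\begin{equation}\label{eq:scales}
h=TR^{-2q},\qquad L=R^{2q+2},\qquad\beta=L^{-q-1},\qquad\eta=\beta R^{-p(p+2)},\qquad\delta=\eta^2,
\end{equation}
\[
\varepsilon_R=R^{-1}+w(\Psi>R)+\sup_t\|s_t\|+\mathrm{Var}(\alpha)+\mathrm{Var}(s).
\]
Then $\varepsilon_R\log R\to0$. Note that $1-\alpha_t\le\|s_t\|$ and $\mu_t(|v|>R)\le\|s_t\|$. We take $R$ large, and then $N$ large depending on $R$ and the initial data. Constants $C$ and $O(\cdot)$ do not depend on $R$, on $N$, or on the index $k$ below. Terms $o(N)$ may depend on $R$.

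Let $t_k=kh$ and $I_k=(t_k,t_{k+1}]$ for $0\le k<T/h$. We also write $I_k$ for the corresponding part of $E$. Each $I_k$ is split into an \emph{auxiliary phase} of length $\beta h$, followed by a \emph{regular phase}.

\step{Step 2: The Truncated Flux}
Let $\Gamma$ be the sum of $\pi_0$ and the four marginals of $w$ in $x,x_\star,x',x'_\star$. This finite measure dominates every $\pi_t$. Choose a compact set $\Cc\subset\{x\in S_n:|v|\le R\}$ with $\Gamma(\{|v|\le R\}\setminus\Cc)\le\delta$. Fix a Borel version of $K$, and let
\[
G=\{\Psi\le R\}\cap\{x,x_\star,x',x'_\star\in\Cc\},\qquad\text{so that}\qquad w(E\setminus G)\le\varepsilon_R.
\]
Define $\hat m$ like $\om_\pi$, but with $\pi_{t_k}$ in place of $\pi_t$ for $t\in I_k$, and let $\hat w=K1_G\hat m$. For $t\in I_k$ we have $\|\pi_t-\pi_{t_k}\|\le4w(I_k)$. Hence $\|1_G(\hat m-\om_\pi)\|\le CR^\gamma h$. Put $\psi(k)=k\log k-k$. On $G$ we have $K\le R$ and $|\psi(K)|\le R^2$, and $\psi(K)\om_\pi$ is a finite signed measure which is absolutely continuous with respect to $w$. Therefore
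\begin{equation}\label{eq:hat}
\|\hat w-w\|\le C\varepsilon_R,\qquad\int_G\psi(K)\,d\hat m\to\J(\pi_\bullet,w)-\om_\pi(E)\quad\text{as }R\to\infty.
\end{equation}

\step{Step 3: Labels and Quotas}
Partition $\Cc$ into finitely many Borel \emph{cells} $a$, and $\ssd$ into finitely many Borel sets $\Sigma$, all of diameter at most $\delta$. Pick a point $x_a$ in each cell, and call its velocity $y_a$. The \emph{labels} are the cells, the points of the finite set carrying the $s_t$, and one idle label. For the second kind, $y_a$ is the point itself, and for the idle label $y_a=0$. We call $y_a$ the \emph{nominal velocity} of a particle with label $a$. Labels serve only for bookkeeping.

Let $b=\lfloor\beta N\rfloor$. Of the $N$ particles, $N-2b$ will carry labels. With $\lambda=1-\beta L^2/\En^R$, the \emph{quotas} at time $t_k$ are
\[
n_k(a)=\lfloor N\lambda\alpha_{t_k}\pi_{t_k}(a)\rfloor\ \text{ for cells},\qquad n_k(a)=\lfloor N\lambda s_{t_k}(\{a\})\rfloor\ \text{ for points},
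\]
and the idle label takes the remainder. This is possible because $2\beta\le1-\lambda\le C/L$. By property b) of the completion, with $\zeta(v)=(v/R,|v|^2/R^2)$,
\begin{equation}\label{eq:quota}
\sum_an_k(a)\zeta(y_a)=N\Big(0,\frac{\En^R-\beta L^2}{R^2}\Big)+O(N\delta)\qquad\text{for every }k.
\end{equation}

\step{Step 4: Batteries}
The other $2b$ particles will form $b$ pairs, called \emph{batteries}. The \emph{offset} of a pair $(v,v_\star)$ is $\zeta(v)+\zeta(v_\star)-(0,L^2/R^2)$. Every vector of norm at most $L/R$ is the offset of some pair. Indeed, the corresponding momentum $P$ and energy $Q$ satisfy $|P|\le L$ and $|Q-L^2|\le LR$, so that $Q\ge|P|^2/2$.

We use two operations, each lasting a time $\beta h/3$. Both are given by programmes with speeds at most $2L$, which we carry out by Lemma \ref{lem:prog} with $r=1/\delta$. Thus speeds stay below $3L$, and final velocities are accurate to $\delta$. Final offsets are accurate to $CL\delta\le1$. An operation with $m$ programmed collisions has weight at least
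\begin{equation}\label{eq:op}
\exp(-Cm\log R-N\delta).
\end{equation}

\emph{Charging. If all speeds are at most $R$, then at most $CN/L$ collisions produce $b$ batteries with offsets of norm at most $C$, leaving all other speeds at most $R+1$.}

Take a maximal family of disjoint pairs with $|v-v_\star|^2\ge\En^R/2$. The energies are bounded in $N$, so $u^N\to0$ and $N^{-2}\sum_{i,j}|V^i-V^j|^2\to2\En^R$. It follows that the family has at least $N\En^R/(16R^2)$ members.

Consider a pair with midpoint $y$ and internal energy $U$, that is, half its squared relative speed. By Lemma \ref{lem:three} we can \emph{feed} it a particle of velocity $v$. After this, the particle has velocity $y'=(2y+v)/3$, and the pair has midpoint $y'$ and internal energy $U+\frac23|v-y|^2$. Midpoints and fed particles stay in the ball of radius $R$, so each feeding adds at most $3R^2$ to $U$. Feeding both members $v,v_\star$ of a pair from the family adds at least
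\[
\tfrac23\big(|v-y'|^2+|v_\star-y'|^2\big)\ge\tfrac13|v-v_\star|^2\ge\En^R/6.
\]
Start each battery from one pair of the family, and feed it further pairs, stopping as soon as $U\ge L^2$. This uses at most $CL^2$ pairs per battery, and at most $CN/L$ in all, which are available. The final momentum is at most $2R$ in norm, and the final energy lies in $[L^2,L^2+5R^2]$, as required.

\emph{Repair. Suppose the offsets have norm at most $L/(2R)$. Let $\mathcal A$ be a set of labelled particles with speeds at most $2R$, and let $\xi_i=\zeta(V^i)-\zeta(y_{a_i})$, where $a_i$ is the label of particle $i$. Suppose that}
\begin{equation}\label{eq:mis}
\Big|\sum_{i\in\mathcal A}\xi_i\Big|\le C_0b.
\end{equation}
\emph{Then at most $7|\mathcal A|$ collisions, among $\mathcal A$ and the batteries, bring each particle of $\mathcal A$ within $\delta$ of its nominal velocity. Each offset changes by at most a constant $C_1=C_1(C_0,d)$.}

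We have $|\xi_i|\le C$. Let $\bar\xi$ be the mean of the $\xi_i$ over $\mathcal A$, and order $\mathcal A$ by applying Steinitz's lemma to the vectors $\xi_i-\bar\xi$. Cut this list into at most $b$ consecutive blocks of length at most $\lceil|\mathcal A|/b\rceil$. Within a block, the partial sums of the $\xi_i$ have norm at most $C+\lceil|\mathcal A|/b\rceil|\bar\xi|\le C'+C_0$. Give each block its own battery. For each $i$ in the block in turn, use Lemma \ref{lem:three} to change $V^i$ to $y_{a_i}$ while adding $\xi_i$ to the offset. The offsets stay below $L/R$, so this is possible. Each programme has length at most $C/\beta\le1/\delta$, as Lemma \ref{lem:prog} requires.

\step{Step 5: The Regular Phases}
We will arrange that the following holds at the start of regular phase $k$.
\begin{itemize}
\item[$(\ast_k)$] The labels meet the quotas $n_k$, every labelled particle is within $\eta$ of its nominal velocity, and the offsets have norm at most $C(k+1)$.
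\end{itemize}
Since $k<R^{2q}$, such offsets are below $L/(2R)$.

A \emph{class} is a triple $c=(a,a_\star,\Sigma)$ with $a,a_\star$ cells. We identify it with the subset of $I_k$ on which $x\in a$, $x_\star\in a_\star$ and $\sigma\in\Sigma$. It is divided into \emph{types} $(c,a',a'_\star)$ by the further conditions $x'\in a'$, $x'_\star\in a'_\star$. Assign the number $\lfloor N\hat w(c,a',a'_\star)\rfloor$ to each type, and let $m_c$ be the sum of these numbers over the types in $c$. Then $m_c\le N\hat w(c)$ and $m_c=N\hat w(c)+o(N)$.

In regular phase $k$ we require, for each class $c$, exactly $m_c$ collisions with labels $(a,a_\star)$ and $\sigma\in\Sigma$. The pairs must all be disjoint, and there must be no other collisions. We then divide the collisions of each class among its types, in the assigned numbers, and give their participants the labels $a',a'_\star$.

We now bound the weight. As $KB\le CR^{\gamma+1}$ on $G$, at most $CNR^{\gamma+1}h\,\pi_{t_k}(a)$ particles with label $a$ are used. So if we choose the pairs one after another, at least $(1-C\varepsilon_R)N\pi_{t_k}(a)$ particles with label $a$ are always available. Suppose $\hat w(c)>0$, and consider the set where $|v-y_a|,|v_\star-y_{a_\star}|\le\eta$ and $\sigma\in\Sigma$. It contains a point where $B\ge1/R$, and by Hypothesis \ref{hyp}ii) $B$ oscillates on it by at most $CR^{-2}$. Hence $\inf B\ge(1-C/R)\sup B$ on this set, while
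\[
\hat m(c)\le h\,\pi_{t_k}(a)\pi_{t_k}(a_\star)\,|\Sigma|\sup B.
\]
Each family of pairs is counted $\prod_cm_c!$ times by the successive choices. The weight of the phase is therefore at least
\begin{equation}\label{eq:reg}
\begin{split}
\prod_{c:\,\hat w(c)>0}\frac{\big((1-C\varepsilon_R)N\hat m(c)\big)^{m_c}}{m_c!}
&\ge\exp\Big(-N\sum_{c:\,\hat w(c)>0}\hat m(c)\,\psi\Big(\frac{\hat w(c)}{\hat m(c)}\Big)-CN\varepsilon_R\hat w(I_k)-o(N)\Big)\\
&\ge\exp\Big(-N\int_{G\cap I_k}\psi(K)\,d\hat m-CN\varepsilon_R\hat w(I_k)-o(N)\Big),
\end{split}
\end{equation}
by Stirling's formula and Jensen's inequality.

Two facts about the outcome will be needed. First, labelled particles have speeds at most $2R$ throughout the phase. Second, each type in use is nonempty, so it contains a \emph{reference point} $(\tilde t,\tilde x,\tilde x_\star,\tilde\sigma)$. Comparing with this point gives
\begin{equation}\label{eq:nom}
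|\mathsf T_\sigma(y_a,y_{a_\star})-(y_{a'},y_{a'_\star})|\le CR\delta\qquad\text{for all }\sigma\in\Sigma.
\end{equation}

\step{Step 6: The Auxiliary Phases}
In the first third of auxiliary phase $0$ we apply Lemma \ref{lem:cool}, with a fixed exponent large enough for it to fit. In the second third we charge the batteries. We then assign labels as follows.

Since $\mu^N_0\to\pi_0$, we can give each cell $a$ at least $N\pi_0(a)-o(N)$ particles whose initial records are within $2\delta$ of $x_a$, using disjoint sets for distinct cells. To see this, apply the portmanteau theorem to disjoint small neighbourhoods of compact subsets of the cells. Those of these particles which are not in batteries and have not yet collided receive the label $a$, as far as its quota allows. The remaining particles outside the batteries fill up the quotas arbitrarily, and are called \emph{relabelled}. There are at most $CN\varepsilon_R$ of them.

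At the start of auxiliary phase $k\ge1$, we relabel as few particles as possible in order to meet the quotas $n_k$. Just before this, a cell $a$ labels
\[
N\lambda\alpha_{t_{k-1}}\pi_{t_{k-1}}(a)+N\la1_{I_{k-1}}\Delta1_a,\hat w\ra+o(N)
\]
particles. By \eqref{CE}, $\pi_{t_k}(a)=\pi_{t_{k-1}}(a)+\la1_{I_{k-1}}\Delta1_a,w\ra$. Summing the discrepancies over the labels and over $k\ge1$, the number of relabellings is at most
\[
N\Big(\mathrm{Var}(\alpha)+\mathrm{Var}(s)+4\|\hat w-w\|+4\sup_t(1-\lambda\alpha_t)\,w(E)\Big)+o(N)\le CN\varepsilon_R.
\]

In the last third of each auxiliary phase $k\ge0$, we repair the set $\mathcal A_k$ of particles which have just been relabelled or are further than $\eta$ from their nominal velocity. There are no other collisions in the auxiliary phases.

Let us check \eqref{eq:mis}. Just before the repair, the sum of $\zeta(V^i)$ over all labelled particles is
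\[
N\big(0,(\En^R-\beta L^2)/R^2\big)+O(b).
\]
For $k=0$ this follows from the conservation laws and the bound on the offsets after charging. For $k\ge1$ it follows from $(\ast_{k-1})$ and \eqref{eq:quota}, since a regular phase conserves this sum and $\eta\le\beta$. By \eqref{eq:quota}, the sum of $\xi_i$ over all labelled particles is then $O(b)$. The particles outside $\mathcal A_k$ contribute $O(N\eta)$. So \eqref{eq:mis} holds with $C_0$ independent of $k$, and the repair establishes $(\ast_k)$.

It remains to count the particles with large errors. Let $D^2=N^{-1}\sum_i|V^i-y_{a_i}|^2$, the sum being over labelled particles. After the first repair, $D\le2\delta$. A regular phase increases $D$ by at most $CR\delta$, by \eqref{eq:nom} and because $\mathsf T_\sigma$ is an isometry. Relabelling followed by repair increases $D$ by at most $\delta$. So $D\le CR\delta/h$ at the end of every regular phase. By Chebyshev's inequality, the number of errors above $\eta$, summed over all phases, is at most $CNR^2\delta^2\eta^{-2}h^{-3}\le N/R$. We conclude that
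\begin{equation}\label{eq:aux}
\text{there are at most $CN\varepsilon_R$ relabellings and planned auxiliary collisions in total.}
\end{equation}

\step{Step 7: The Probability}
Let $\G$ be the set of collision sequences in $[0,T]$ which meet all these requirements. We combine Lemma \ref{lem:cool} with \eqref{eq:op}, \eqref{eq:reg} and \eqref{eq:aux}, noting that $\delta/h\le1/R$. This gives
\[
\liminf_N\frac1N\log\WW(\G)\ge-\int_G\psi(K)\,d\hat m-C\varepsilon_R\log R.
\]
Next we bound $\int\Lambda(\mu^N_t)dt$ on $\G$. Cooling contributes at most $C/R$. The rest of the auxiliary phases contribute at most $C\beta L^\gamma$, since all speeds are below $3L$.

During regular phase $k$, pairs involving a battery contribute at most $C\beta L^\gamma$ to $\Lambda(\mu^N_t)$. For the other pairs, returning the particles which have collided to their velocities at the start of the phase changes the contribution by at most $CR^{2\gamma+1}h$. Passing to nominal velocities changes it by at most $CR^{-2}$. The nominal distribution is within $C/L$, in total variation, of a measure obtained from $\nu_{t_k}$ by moving mass a distance at most $\delta$. Hence $\Lambda(\mu^N_t)\le\Lambda(\nu_{t_k})+C/R$.

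Finally $\mathrm{Var}(\nu)\le C$, so $\sum_kh\Lambda(\nu_{t_k})\le\int_0^T\Lambda(\nu_t)dt+CR^\gamma h$. By \eqref{eq:weight} and \eqref{eq:hat}, for all large $R$,
\begin{equation}\label{eq:PG}
\liminf_N\frac1N\log\PP(\G)\ge-A.
\end{equation}

\step{Step 8: The Records and the Flux}
We work on $\G$. Let $Z_{-1}=\emptyset$, and let $Z_0$ be the set of particles which are ever relabelled or collide in an auxiliary phase. For $l\ge0$, let $Z_{l+1}$ consist of $Z_l$ and all the collision partners of its members. Let $\omega_k=h+C\eta+2k\delta$, which is at most $2h$.

We claim that the following holds at the start of regular phase $k$, for each $l\le n$. If $i\notin Z_{l-1}$ is labelled by a cell $a$, then its record and $x_a$, both truncated to depth $l$, are within $\omega_k$ of each other.

For $l=0$ this is part of $(\ast_k)$. For $l\ge1$ and $k=0$ it holds by the choice of the initial labels. For $l\ge1$, the record and the label of $i$ change only at regular collisions. The partner in such a collision is not in $Z_{l-2}$, so the claim at depth $l-1$ applies to it. Compare the collision with the reference point of its type. The outgoing velocities differ by at most $C\eta$, so by \eqref{eq:max} the outgoing records are within $\omega_k+\delta$ at depth $l$. Passing from $\tilde x'$ to $x_{a'}$ adds at most $\delta$. The claim follows by induction on $k$.

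Consequently, every regular collision with both participants outside $Z_{n-1}$ lies within $Ch$ of every point of its class. Suppose that $Z_{n-1}$ takes part in at most $\eta_1N$ collisions. Then, by \eqref{eq:hat} and \eqref{eq:aux}, the bounded Lipschitz distance from $w^N$ to $w$ is at most $C(\varepsilon_R+\eta_1)$. We fix $\eta_1>0$ so small that this implies $w^N\in\V$ for large $R$.

Fix $M>|A|$. On $\G$, for any $r$, at most $N(w(\Psi>r-1)+C\varepsilon_R)$ collisions have an incoming speed above $r$. Together with Lemma \ref{lem:small}, this shows that for each $\eta'>0$ there is $\epsilon>0$, independent of $R$, with the following property. For large $R$, on $\G$ and outside an event of probability $e^{-MN}$, any $\epsilon N$ particles take part in at most $\eta'N$ collisions.

Now $|Z_{l+1}|$ exceeds $|Z_l|$ by at most the number of collisions involving $Z_l$. Applying the property $n$ times, we find $\epsilon_0>0$, independent of $R$, such that $|Z_0|\le\epsilon_0N$ implies that $Z_{n-1}$ takes part in at most $\eta_1N$ collisions, outside an event of probability $ne^{-MN}$. By \eqref{eq:aux}, $|Z_0|\le CN\varepsilon_R\le\epsilon_0N$ for large $R$. So $\PP(w^N\in\V)\ge\PP(\G)-ne^{-MN}$, and \eqref{eq:PG} gives the result.

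\step{Step 9: Zero Energy}
If $\En^R=0$, then $\mu_t=\nu_t=\delta_0$, and we can take $\Cc\subset\{v=0\}$. Set $b=0$ and $\lambda=1$. Cool and relabel as before, but omit charging and repair. Since $\En_N\to0$, at each time only $o(N)$ particles have speed above $\eta$. In each regular phase we use only the other particles, which does not affect \eqref{eq:reg}. In Step 7, speeds are at most $R$ after cooling, so $\Lambda(\mu^N_t)\to\oB(0)=\Lambda(\nu_t)$ uniformly on that part of $[0,T]$. In Step 8, the claim at depth $0$ is needed only for the particles which collide, and it holds for them. The rest of the proof is unchanged.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:iid}}\label{sec:thms}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $I_0$ is good, $\En_N$ is exponentially tight, and by Proposition \ref{prop:ET} so is the triple. It is therefore enough to prove matching upper and lower bounds on small neighbourhoods of each point $(\pi_\bullet,w,\En)$. These give a weak large deviation principle, and exponential tightness upgrades it to a full one with a good rate function \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}.

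\step{Step 1: Upper Bound}
Let $a<\J_\En(\pi_\bullet,w)$. Suppose that a sequence of sample paths converges to $(\pi_\bullet,w)$, with $\En_N\to\En$. Then $\oT\le\En$ by lower semicontinuity, and $u_t=\lim u^N$ for all $t$ by uniform integrability. By Lemma \ref{lem:excess} and Fatou's lemma, \eqref{eq:excess} holds with $F=2\kappa_2\int_0^T(\En-\Theta_t)dt$. Lemma \ref{lem:UB} now provides $g$ and a neighbourhood $\U$ of $(\pi_\bullet,w,\En)$ such that, for large $N$, every sample path in $\U$ has $\Xi^N(g)>a$. This also holds, vacuously, if there is no such sequence. By \eqref{eq:mart}, for every neighbourhood $\mathcal O$ of $(\mu_0,\En)$,
\begin{equation}\label{eq:local}
\PP\big((\pi^N_\bullet,w^N,\En_N)\in\U,\ (\mu^N_0,\En_N)\in\mathcal O\big)\le e^{-Na}\,\PP\big((\mu^N_0,\En_N)\in\mathcal O\big).
\end{equation}
Now shrink $\mathcal O$ and let $a$ increase.

\step{Step 2: Lower Bound}
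Suppose the rate is finite, and let $\U$ be a neighbourhood of $(\pi_\bullet,w)$. Consider deterministic initial data with $(\mu^N_0,\En_N)\to(\mu_0,\En)$. Subtracting $u_0$ from all velocities commutes with the dynamics, and lowers both $\En$ and $\Theta_t$ by $|u_0|^2$. So Proposition \ref{prop:LB} and Lemma \ref{lem:compl}i) give
\[
\liminf_N\frac1N\log\PP\big((\pi^N_\bullet,w^N)\in\U\big)\ge-\J_\En(\pi_\bullet,w).
\]
For the random data, choose balls $\mathcal O_N$ shrinking to $(\mu_0,\En)$ so slowly that
\[
\liminf_N\frac1N\log\PP\big((\mu^N_0,\En_N)\in\mathcal O_N\big)\ge-I_0(\mu_0,\En).
\]
The deterministic bound holds along every sequence of configurations with data in $\mathcal O_N$. It therefore holds uniformly over them, and conditioning on the initial configuration completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
We first recall an extension of Sanov's theorem; compare \cite{LN,BBBC}. Cram\'er's theorem in locally convex spaces \cite[Theorem 6.1.3]{DZ}, applied to the variables $(\delta_{V^i_0},|V^i_0|^2)$, shows that $(\mu^N_0,\En_N)$ satisfies a weak large deviation principle with rate
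\[
I_0(\nu,\En)=\sup_{z\in\rr,\ \varphi\in C_b(\rrd)}\big\{\la\varphi,\nu\ra+z\En-\log\la e^{\varphi+z|v|^2},\mu^\star_0\ra\big\}.
\]
If $Z=\la e^{z|v|^2},\mu_0^\star\ra<\infty$, the supremum over $\varphi$ is $H(\nu|Z^{-1}e^{z|v|^2}\mu^\star_0)+z\En-\log Z$. When $\nu$ has infinite energy, this is infinite for $z=-1$. Otherwise it equals $H(\nu|\mu^\star_0)+z(\En-\la|v|^2,\nu\ra)$. Hence
\begin{equation}\label{eq:I0}
I_0(\nu,\En)=H(\nu|\mu^\star_0)+z_\star(\En-\la|v|^2,\nu\ra)\quad\text{if }\la|v|^2,\nu\ra\le\En,
\end{equation}
and $I_0=\infty$ otherwise.

\step{Step 1: Proof of i)}
If $z_\star>0$, Chebyshev's inequality shows that $(\mu^N_0,\En_N)$ is exponentially tight. So Theorem \ref{thm:main} applies. Contract over $\En$: the infimum is attained at $\En=\oT$, which gives \eqref{eq:rate}.

\step{Step 2: Lower Bound in ii)}
Suppose the right-hand side of \eqref{eq:heavy} is finite. By \eqref{eq:I0}, $I_0(\mu_0,\En)=H(\mu_0|\mu^\star_0)$ for every $\En\ge\Theta_0$. Step 2 of the previous proof used only the lower bound for the initial data. If $\kappa_1=\infty$, then $u_t$ is constant, and we apply that step with $\En=\oT$. If $\kappa_1<\infty$, then $\kappa_2=0$. We repeat that step with the completion of Lemma \ref{lem:compl}ii) and $\En=\En^R+|u_0|^2$, for one sufficiently large $R$, and then let $\epsilon\to0$.

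\step{Step 3: Upper Bound in ii)}
Fix $M>0$. If $0<\kappa_1<\infty$, the exponential moments and Chebyshev's inequality give radii $r_j$ such that, outside an event of probability $e^{-MN}$, we have $\la|v|1_{|v|>r_j},\mu^N_0\ra\le1/j$ for all $j\ge1$. In this case we consider only such initial data. For them, $\mu^N_0\to\mu_0$ implies $u^N\to u_0$.

If $\J(\pi_\bullet,w)=\infty$, let $F=0$. Otherwise let $F$ be the sum of the last two terms in \eqref{eq:heavy}. It suffices to verify \eqref{eq:excess} along every sequence of sample paths converging to $(\pi_\bullet,w)$. Indeed, we can then argue as for \eqref{eq:local}, using Sanov's theorem for $\mu^N_0$ alone, and let $M\to\infty$.

For $F=0$, \eqref{eq:excess} follows from the lower semicontinuity of $\Lambda$. So assume that $\kappa_1>0$ and $\J(\pi_\bullet,w)<\infty$. Then $\mu_t$ and $u_t$ are continuous in $t$. Let $0\le\chi_r\le1$ be continuous, equal to $1$ for $|v|\le r$ and to $0$ for $|v|\ge2r$. Let $0<A<\kappa_1$. For large $r$ we have $\oB(\pm(v-v_\star))\ge A|v|$ whenever $|v|\ge r^2$ and $|v_\star|\le2r$. Hence
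\[
\Lambda(\mu^N_t)\ge\Lambda(\chi_{r^2}\mu^N_t)+2A\,\la\chi_r,\mu^N_t\ra\,\big|u^N-\la v\chi_{r^2},\mu^N_t\ra\big|.
\]
Letting $N\to\infty$, then $r\to\infty$, and then $A\uparrow\kappa_1$, we obtain
\begin{equation}\label{eq:momexcess}
\liminf\Lambda(\mu^N_t)\ge\Lambda(\mu_t)+2\kappa_1\liminf|u^N-u_t|.
\end{equation}
If $\kappa_1<\infty$, Fatou's lemma now gives \eqref{eq:excess}.

If $\kappa_1=\infty$, pass to a subsequence which attains the limit inferior in \eqref{eq:excess}, along which $u^N$ converges or tends to infinity and $\En_N\to\En\in[\oT,\infty]$. By \eqref{eq:momexcess} and the continuity of $u_t$, the left-hand side of \eqref{eq:excess} is infinite unless $u_t=\lim u^N$ for all $t$. In that remaining case, \eqref{eq:excess} follows from Lemma \ref{lem:excess} and Fatou's lemma.
\end{proof}

\section{Proof of Corollaries \& Proposition \ref{prop:mom}}\label{sec:cors}

\begin{proof}[Proof of Corollary \ref{cor:LW}]
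Let $\nu$ have energy at most $\En$. By giving one particle a large velocity, we can find deterministic data with $\mu^N_0\to\nu$ and $\En_N\to\En$. The rate function of Theorem \ref{thm:main} is good, so it vanishes somewhere. As $\kappa_2>0$, this gives a solution of the Boltzmann equation from $\nu$ with constant momentum, with $\oT\le\En$, and with $\Theta_t=\En$ for almost every $t$.

Apply this on $[0,t_0]$ with $\nu=\mu^\star_0$ and $\En=\la|v|^2,\mu^\star_0\ra$. Then apply it on $[t_0,T]$ with $\nu=\mu_{t_0}$ and $\En=\la|v|^2,\mu^\star_0\ra+D$. The concatenation has $\I=0$, $\oT=\Theta_0+D$ and $\int_0^T(\oT-\Theta_t)dt=Dt_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mom}]
By Lemma \ref{lem:three}, there are finitely many collisions $(v_l,v_{\star l},\sigma_l)$ which take $(2\ee_1,-\ee_1,-\ee_1)$ to $(-2\ee_1,\ee_1,\ee_1)$. Let $O$ be a random rotation, with a bounded density with respect to Haar measure and with $\EE\,O\ee_1\ne0$. Let $Y,Y_\star$ be standard Gaussian vectors, independent of each other and of $O$. For $r>0$ define
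\[
\omega_r=\sum_l\mathrm{Law}(rOv_l+Y,\ rOv_{\star l}+Y_\star,\ O\sigma_l),\qquad D_r=\mathrm{Law}(Y+rO\ee_1)-\mathrm{Law}(Y-rO\ee_1).
\]
As in \cite{He}, Gaussian smoothing commutes with collisions, because $\mathsf T_\sigma$ is orthogonal. So $\la\Delta f,\omega_r\ra=\la f,2D_r-D_{2r}\ra$ for bounded $f$. For $\omega=\sum_{j\ge0}2^{-j}\omega_{2^j}$ the sum telescopes, and $\la\Delta f,\omega\ra=2\la f,D_1\ra$. The finite measure $\omega$ has a bounded density, and $\la\log\ell_+,\omega\ra\le C\sum_j(j+1)2^{-j}<\infty$. The signed measure $D_1$ is odd, has a density with Gaussian decay, and has momentum $2\EE\,O\ee_1\ne0$.

Let $\mu_0\propto[v]^{-d-3}dv$, $\mu_t=\mu_0+2ctD_1$ and $w=c\,dt\,\omega$, with $c>0$ so small that $\mu_t\ge\mu_0/2$ on $[0,T]$. This is a measure-flux pair, with constant energy and nonconstant momentum. Finally, $K\le C\ell_+^{2d+6}$ and $\om_\mu(E)<\infty$, so $\J<\infty$.
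\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:traj}]
Let $O_t\subset S_1$ be the open set of records whose collision times satisfy $0<t_1<\dots<t_k<t$, including those with $k=0$. A record in $O_T$ determines a trajectory in $D([0,T],\rrd)$, and does so continuously. Extend this map by a constant outside $O_T$. It almost surely sends $\pi^N_T$ to the empirical measure of the trajectories.

For a measure-flux pair we have $\pi_t(O_t)=1$ for all $t$, by induction on the number $k$ of entries. Indeed, by \eqref{CE}, the part of $\pi_t$ with $k+1$ entries is dominated by the outgoing marginals of $w$ on $[0,t]$. Since $w\ll\om_\pi$, almost every such collision has a time $s\in(0,t)$, and its incoming records with $k$ entries lie in $O_s$.

The induced map from $\X\times[0,\infty)$ to $\mathcal P(D([0,T],\rrd))$ is therefore continuous at every point of finite rate. This suffices for the contraction principle \cite[Theorem 4.2.1 and the remarks following it]{DZ}.
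\end{proof}

\end{document}
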